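\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{On the roots of $\sigma$-polynomials: a short proof of Brenti's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The {\em $\sigma$-polynomial} of a graph counts the partitions of its vertices into independent sets according to the number of parts. Brenti conjectured that this polynomial has only real roots whenever the graph has order $n$ and chromatic number at least $n-3$. Brown and Erey proved the conjecture using a classification of these graphs and a computer check of the small cases. We give a short, self-contained proof that needs neither.
\end{abstract}

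\section{Introduction}

Let $G$ be a finite simple graph with $n$ vertices, chromatic number $\chi(G)$ and independence number $\alpha(G)$. A {\em colour partition} of $G$ is a partition of $V(G)$ into nonempty independent sets, called its {\em classes}. The {\em $\sigma$-polynomial} of $G$ is
\[ \sigma(G,x)=\sum_{\pi}x^{|\pi|}, \]
where $\pi$ runs over the colour partitions of $G$ and $|\pi|$ is the number of classes. Its coefficients are those of the chromatic polynomial in the basis of falling factorials. Up to a power of $x$, the definition goes back to Korfhage \cite{korfhage}.

The roots of $\sigma(G,x)$ are known to be real in many cases. For $\alpha(G)\leq 2$ this is the theorem of Heilmann and Lieb \cite{heilmann} on matching polynomials, applied to the complement of $G$. It is also true for chordal graphs and for complements of comparability graphs \cite{brenti,wagner}. Brenti, Royle and Wagner \cite{royle} found by computer that nonreal roots first appear at order $8$. Brenti \cite{brenti} settled the case $\chi(G)\geq n-2$ and conjectured that one can go a step further.

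\begin{conjecture}\cite{brenti}\label{conj}
Every graph $G$ of order $n$ with $\chi(G)\geq n-3$ has a $\sigma$-polynomial whose roots are all real.
\end{conjecture}

This was proved by Brown and Erey \cite{brownerey}. They start from a known classification of the graphs with $\chi(G)=n-3$. The families in the classification are then treated using all of the results just mentioned, together with a theorem on complete cutsets, Sturm sequences, and the compatible polynomials of Chudnovsky and Seymour \cite{compatible}.

Our proof assumes none of these results. It rests on the observation that either $\alpha(G)\leq 2$, or we can delete an independent set of three vertices, after which every colour partition consists of singletons and at most one pair. Each alternative is handled by one short induction.

\section{Background on $\sigma$-polynomials}

In this section we set up the method and use it to reprove the case $\alpha(G)\leq2$. The method is that of Heilmann and Lieb \cite{heilmann}: one shows that a polynomial does not vanish at a point by confining certain ratios to a region that omits $0$.

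Throughout this section and the next, $x$ is a fixed {\em nonreal} complex number. We write $\sigma(G)$ for $\sigma(G,x)$, so that our aim is to show $\sigma(G)\neq 0$. The graph with no vertices has $\sigma=1$. Let
\[ C=\{\,s+tx \ :\ s,t\geq 0,\ s+t>0\,\} \]
be the cone spanned by $1$ and $x$. As $x$ is not real, $0\notin C$. When we write $p/q\in C$, it is part of the assertion that $q\neq0$, and it follows that $p\neq 0$.

\begin{lemma}\label{cone}
The cone $C$ has the following properties.
\begin{enumerate}[(i)]
\item If $w,w'\in C$ and $r\geq 0$, then $rw+w'\in C$.
\item $p/q\in C$ if and only if $xq/p\in C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is clear. For (ii), the map $w\mapsto x/w$ is its own inverse, and it sends $C$ into $C$ because
\[ \frac{x}{s+tx}=\frac{t|x|^2+sx}{|s+tx|^2}. \qedhere \]
\end{proof}

\begin{theorem}\cite{heilmann}\label{matching}
If $\alpha(G)\leq 2$, then all roots of $\sigma(G,x)$ are real.
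\end{theorem}

\begin{proof}
We show by induction on the order that $\sigma(G)/\sigma(G-v)\in C$ for every vertex $v$. For a single vertex the ratio is $x$. For a larger graph, the induction hypothesis gives $\sigma(G-v)/\sigma(G-v-u)\in C$ for every vertex $u\neq v$, and in particular $\sigma(G-v)\neq 0$. In a colour partition of $G$, the class of $v$ is either $\{v\}$ or $\{u,v\}$ for a nonneighbour $u\neq v$. Summing over these $u$, we obtain
\[ \frac{\sigma(G)}{\sigma(G-v)}=x+\sum_{u}\frac{x\,\sigma(G-v-u)}{\sigma(G-v)}, \]
which lies in $C$ by Lemma~\ref{cone}.
\end{proof}

\section{Main Results}

We begin by counting the ways to add an independent set to a given colour partition. Let $a=(a_1,\dots,a_k)$ be a vector of nonnegative integers. Suppose that we have vertices $t_1,\dots,t_k$ and some {\em old classes}, exactly $a_j$ of which are {\em open} to $t_j$. An {\em arrangement} puts some of the vertices into old classes open to them (a class may receive several) and partitions the others into nonempty {\em new classes}. Give an arrangement with $i$ new classes the weight $x^i$, and let $Q(a)$ be the total weight of all arrangements. The vertices that go into old classes choose them independently, so $Q(a)$ depends only on $a$ and not on which classes are open. For $k=0$ we have $Q=1$.

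Write $a^{(j)}$ for $a$ with its $j$th coordinate deleted, and $\mathbf{1}$ for the all-ones vector. Then
\begin{equation}\label{rec}
Q(a)=a_j\,Q(a^{(j)})+x\,Q(a^{(j)}+\mathbf{1}) \qquad (1\leq j\leq k).
\end{equation}
Indeed, if $t_j$ goes into one of its $a_j$ old classes, then the options of the other vertices are unchanged. Otherwise $t_j$ lies in a new class, which contributes a factor $x$ and can be regarded as one more old class, open to all of the other vertices. It follows from (\ref{rec}) that
\begin{equation}\label{raise}
\text{increasing $a_j$ by $1$ adds $Q(a^{(j)})$ to $Q(a)$.}
\end{equation}

The $Q(a)$ are the generalized Bell polynomials of Dur\'an \cite{duran}. He showed that their roots are real, and that they interlace when a single coordinate is changed or deleted. The next lemma is an interlacing statement of the same kind, in which several coordinates may change at once. For vectors $a,b$ of nonnegative integers of the same length, write $a\preceq b$ if every coordinate of $b-a$ is $0$ or $1$.

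\begin{lemma}\label{key}
If $a\preceq b$, then $Q(a)/Q(b)\in C$.
\end{lemma}

\begin{proof}
We use induction on the length $k$. For $k=0$ the ratio is $1$, so let $k\geq1$. For $1\leq j\leq k$ set
\[ c_j=(b_1,\dots,b_{j-1},a_{j+1},\dots,a_k). \]
Then $a^{(j)}\preceq c_j\preceq a^{(j)}+\mathbf{1}$, so both $Q(a^{(j)})/Q(c_j)$ and $Q(c_j)/Q(a^{(j)}+\mathbf{1})$ lie in $C$ by induction. By (\ref{rec}) and Lemma~\ref{cone},
\begin{equation}\label{step}
\frac{Q(a)}{Q(c_j)}=a_j\,\frac{Q(a^{(j)})}{Q(c_j)}+\frac{x\,Q(a^{(j)}+\mathbf{1})}{Q(c_j)}\in C.
\end{equation}
In particular $Q(a)\neq 0$. Now change $a$ into $b$ one coordinate at a time, from left to right. By (\ref{raise}), the $j$th step adds $(b_j-a_j)Q(c_j)$ to the value of $Q$. Therefore
\[ \frac{x\,Q(b)}{Q(a)}=x+\sum_{j=1}^{k}(b_j-a_j)\,\frac{x\,Q(c_j)}{Q(a)}, \]
and this lies in $C$ by (\ref{step}) and Lemma~\ref{cone}. Finally, Lemma~\ref{cone}(ii) gives $Q(a)/Q(b)\in C$.
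\end{proof}

\begin{theorem}\label{independent}
Let $T$ be an independent set of a graph $G$, and let $m$ be the order of $G-T$. If $\chi(G-T)\geq m-1$, then all roots of $\sigma(G,x)$ are real.
\end{theorem}

\begin{proof}
Let $T=\{t_1,\dots,t_k\}$. Every colour partition of $G$ restricts to a colour partition $\pi$ of $G-T$. Call a class of $\pi$ open to $t_j$ if it contains no neighbour of $t_j$. Since $T$ is independent, the colour partitions of $G$ that restrict to $\pi$ are exactly the arrangements of $t_1,\dots,t_k$ with the classes of $\pi$ as old classes. They therefore contribute $x^{|\pi|}Q(a(\pi))$ to $\sigma(G)$, where the $j$th coordinate of $a(\pi)$ is the number of classes of $\pi$ open to $t_j$.

Let $b$ be the vector $a(\pi)$ for the partition of $G-T$ into $m$ singletons. As $\chi(G-T)\geq m-1$, every other colour partition $\pi$ of $G-T$ has $m-1$ classes, and so is obtained by merging two singletons $\{u\}$ and $\{v\}$. The merger leaves the number of classes open to $t_j$ unchanged if $t_j$ is adjacent to both $u$ and $v$, and lowers it by exactly one otherwise. Thus $a(\pi)\preceq b$. By Lemma~\ref{key} we have $Q(b)\neq0$ and
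\[ \frac{\sigma(G)}{x^{m-1}Q(b)}=x+\sum_{|\pi|=m-1}\frac{Q(a(\pi))}{Q(b)}\in C. \]
Hence $\sigma(G)\neq 0$.
\end{proof}

Conjecture~\ref{conj} now follows at once.

\begin{theorem}\label{main}
If $G$ is a graph of order $n$ with $\chi(G)\geq n-3$, then all roots of $\sigma(G,x)$ are real.
\end{theorem}

\begin{proof}
If $\alpha(G)\leq 2$, apply Theorem~\ref{matching}. Otherwise let $T$ be an independent set of three vertices. Then $G-T$ has order $m=n-3$. Since $T$ can be given a single colour, $\chi(G-T)\geq\chi(G)-1\geq m-1$, and Theorem~\ref{independent} applies.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{independent} places no restriction on the size of $T$, so it gives more than was needed. Taking $T$ to be a maximum independent set, we find that $\sigma(G,x)$ has only real roots for every graph $G$ of order $n$ with
\[ \chi(G)+\alpha(G)\geq n. \]
The theorem also applies whenever deleting a single vertex from $G$ leaves a split graph (one whose vertices can be divided into a clique and an independent set). In each case, Newton's inequalities show that the coefficients of $\sigma(G,x)$ are log-concave.

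Brown and Erey \cite{brownerey} noted that nonreal roots occur with $\chi(G)=n-5$ for every $n\geq 8$, and asked whether they can occur with $\chi(G)=n-4$. We do not settle this question. However, Theorem~\ref{matching} rules out $\alpha(G)\leq 2$ and the inequality above rules out $\alpha(G)\geq4$, so any such example must have independence number exactly $3$.

\end{document}
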